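\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fu}{F^{\times}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\Wfd}{W_{F,d}}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bH}{\mathsf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Three-Valued Weil Sums with Cubic Exponents]{Classification of Three-Valued Weil Sums of Binomials with Cubic Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of order $p^n$ with canonical additive character $\psi$, let $d$ be coprime to $p^n-1$, and let $W_{F,d}(a)=\sum_{x\in F}\psi(x^d-ax)$.
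Katz and Langevin proved that $W_{F,d}$ takes only three values on $F^\times$ when $p=3$, $n>1$ is odd, and $d=3^r+2$ with $4r\equiv1\pmod n$.
Their exponent is cubic: its $p$-ary digits sum to three.
We determine, over every finite field, all cubic exponents whose Weil sums are three-valued, and find that each is equivalent to a member of a known family.
In particular, $3^r+2$ gives three values exactly when $n>1$ is odd and the inverse of $r$ modulo $n$ is $-1$, $1$, $2$, or $4$.
For $p\geq5$ and $n$ odd, we also classify the three-valued exponents with digit sum less than $2p-1$.
The proof uses Stickelberger's theorem, transversals of hypergraphs, colorings of toroidal graphs, and a $2$-adic study of the cube of the Weil sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field of characteristic $p$ and order $q=p^n$, with canonical additive character $\psi$.
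Throughout, $d$ is a positive integer coprime to $q-1$, and we study the Weil sum
\[
\Wfd(a)=\sum_{x\in F}\psi(x^d-ax).
\]
Its values give the crosscorrelation of a pair of maximal linear sequences and the nonlinearity of the permutation $x\mapsto x^d$; see the survey \cite{Katz-survey}.
The set of values does not change if we multiply $d$ by $p$ or invert it modulo $q-1$, and exponents related by these operations are called {\it equivalent}.
Helleseth \cite{Helleseth} showed that $\Wfd$ takes at least three values on $\Fu$ if and only if $d$ is not equivalent to $1$.
When there are exactly three, $\Wfd$ is {\it three-valued}.
Ten infinite three-valued families are known \cite{Katz-survey}.
The most recent was conjectured in \cite{DHKM} and established in \cite{KL}.

\begin{theorem}[Katz--Langevin, 2015]\label{source}
If $p=3$, $n>1$ is odd, and $d=3^r+2$ with $4r\equiv1\pmod n$, then $\Wfd$ is three-valued, with values $0$ and $\pm\sqrt{3q}$.
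\end{theorem}

The {\it weight} $w(x)$ is the sum of the $p$-ary digits of the least nonnegative residue of $x$ modulo $q-1$.
Thus $w(d)$ is the algebraic degree of $x^d$ over $\F_p$, and $d$ is {\it cubic} if $w(d)=3$.
Four of the ten families come from quadratic forms.
Five of the other six, including that of Theorem \ref{source}, are cubic.
We extend Theorem \ref{source} to a classification of all cubic exponents.

\begin{theorem}\label{cubic}
Let $F$ be any finite field, and let $w(d)\leq3$.
Then $\Wfd$ is three-valued if and only if $d$ is equivalent to an exponent on Table \ref{known}.
\end{theorem}

\begin{table}[ht]\caption{Three-Valued Exponents of Low Weight}\label{known}
\begin{center}\small
\begin{tabular}{c|c|c|c}
$p$ & $d$ & Conditions & Source\\ \hline\hline
$2$ & $2^r+1$ & $0<r<n$, \ $n/\gcd(n,r)$ odd & \cite{Gold}\\
$2$ & $13$ & $n\geq5$, \ $4\nmid n$ & \cite{Kasami}\\
$2$ & $2^{(n-1)/2}+3$ & $n\geq5$ odd & \cite{CCD,HX}\\
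$2$ & $2^{n/2}+2^{(n+2)/4}+1$ & $n\geq6$, \ $n\equiv2\pmod4$ & \cite{CD}\\
$2$ & $2^{n/2+1}+3$ & $n\geq6$, \ $n\equiv2\pmod4$ & \cite{CD}\\ \hline
odd & $(p^2+1)/2$ & $n\geq3$ odd & \cite{Trachtenberg}\\
odd & $p^2-p+1$ & $n\geq3$ odd & \cite{Trachtenberg}\\
$3$ & $3^r+2$ & $n\geq3$ odd, \ $2r\equiv1\pmod n$ & \cite{DHKM}\\
$3$ & $3^r+2$ & $n\geq3$ odd, \ $4r\equiv1\pmod n$ & \cite{KL}
\end{tabular}
\end{center}
\end{table}

For $p=2$, an exponent whose values are $0$ and $\pm\sqrt{2q}$ is called {\it almost bent}.
So up to equivalence, the only cubic almost bent exponents are $13$ and the Welch exponent $2^{(n-1)/2}+3$.
For $p=3$, the proof shows exactly how far the congruence in Theorem \ref{source} can be relaxed.

\begin{corollary}\label{converse}
Let $p=3$, and let $d=3^r+2$ be coprime to $q-1$.
Then $\Wfd$ is three-valued if and only if $n>1$ is odd and $sr\equiv1\pmod n$ for some $s\in\{-1,1,2,4\}$.
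\end{corollary}

In odd characteristic, a three-valued exponent must have one of the weights $p,2p-1,3p-2,\ldots$.
The analogues of $3^r+2$ are therefore the exponents of weight $p$.
We show that the last two rows of Table \ref{known} have no two-digit counterparts for larger $p$, and no counterparts of weight $p$ at all when $n$ is odd.

\begin{theorem}\label{large}
Let $p\geq5$ and $w(d)<2p-1$.
If $n$ is even, assume that $d$ (reduced modulo $q-1$) does not have exactly three nonzero $p$-ary digits.
Then $\Wfd$ is three-valued if and only if $n>1$ is odd and $d$ is equivalent to $(p^2+1)/2$ or $p^2-p+1$.
\end{theorem}

We do not settle the case that Theorem \ref{large} excludes.
There we prove only that the nonzero values of a three-valued sum would have $p$-adic valuation exactly $n/2$.
The classification for unrestricted weight also remains open.

Earlier results in this direction concern a fixed exponent, a fixed ratio $n/r$, or a bounded field.
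Janwa, McGuire, and Wilson \cite{JMW} and Hernando and McGuire \cite{HM} treat a fixed binary exponent as $n$ grows.
The spectrum of $3^r+2$ for $n=3r$ is found in \cite{ZLFG,XQ}.
Leander and Langevin \cite{LL} list all almost bent exponents for $n\leq33$ by computer, and we use their list for $n\in\{11,13,15,17,19,23\}$.
Ruling out exponents through their lack of divisibility is a strategy of Canteaut, Charpin, and Dobbertin \cite{CCD-div}.
Our handling of carries follows Hollmann and Xiang \cite{HX}, with the reindexing by multiples of $r$ used in \cite{KL}.

Section \ref{method} reduces our theorems to two propositions.
Sections \ref{moments} and \ref{general} collect the facts on power moments and divisibility that both need.
The first proposition is proved in Section \ref{odd}.
The second is proved in Section \ref{two}, apart from two exponents that are eliminated in Section \ref{exceptional}.

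\section{Method of Proof}\label{method}

Let $v_p$ be the $p$-adic valuation, and put $V=\min_{a\in\Fu}v_p(\Wfd(a))$.
We start from the following result; see \cite[Theorems 1.7, 1.9]{Katz-2012} and \cite[Theorem 1.5 and \S4]{Katz-2015}.

\begin{theorem}[Katz, 2012, 2015]\label{katz}
If $\Wfd$ is three-valued, then $d\equiv1\pmod{p-1}$, and the values are $0$ and two integers $A>0>B$.
Either $V>n/2$, or else $p\geq5$, $v_p(A)=v_p(B)=n/2$, and $A-B$ is a power of $p$.
\end{theorem}

We shall see that very few exponents of low weight are this divisible.
The outcome is recorded in two propositions.

\begin{proposition}\label{oddprop}
Suppose that $p$ is odd, $w(d)=p$, and $\Wfd$ is three-valued.
\begin{enumerate}[(i)]
\item $d$ has at most three nonzero digits, and if it has three, then $V=n/2$.
\item If $d=u+vp^r$ with $u>v>0$, $u+v=p$, and $0<r<n$, then $n$ is odd and $sr\equiv1\pmod n$, where $(v,s)=((p-1)/2,1)$, or $(v,s)=(1,-1)$, or $p=3$ and $s\in\{2,4\}$.
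\end{enumerate}
\end{proposition}

\begin{proposition}\label{twoprop}
If $p=2$, $w(d)=3$, and $\Wfd$ is three-valued, then $d$ is equivalent to an exponent on Table \ref{known}.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{cubic} and \ref{large} and Corollary \ref{converse}]
The entries of Table \ref{known} are three-valued by the papers cited there.
Conversely, let $\Wfd$ be three-valued, so that $w(d)>1$.
If $p=2$ and $w(d)=2$, then $d$ is equivalent to some $2^r+1$, which is coprime to $q-1$ only when $n/\gcd(n,r)$ is odd.
If $p=2$ and $w(d)=3$, we use Proposition \ref{twoprop}.

If $p$ is odd, then $w(d)\equiv d\equiv1\pmod{p-1}$ forces $w(d)=p$.
When $p=3$ or $n$ is odd, Theorem \ref{katz} gives $V>n/2$.
So under our hypotheses, part (i) of Proposition \ref{oddprop} leaves just two nonzero digits.
After multiplying $d$ by a power of $p$, we may apply part (ii), whose four outcomes are the last four rows of the table.
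The corollary follows from part (ii) in the same way.
\end{proof}

\section{Power Moments}\label{moments}

In this section $\Wfd$ is three-valued, with $A$ and $B$ as above.
Put
\[
\Delta(x)=x^d+(1-x)^d,\qquad M_c=|\{x\in F:\Delta(x)=c\}|,\qquad P=-AB/q.
\]
Note that $M_1\geq2$.
The first four power moments of $\Wfd$ over $\Fu$ are $q$, $q^2$, $q^2M_1$, and $q^2\sum_cM_c^2$.
As in \cite[Lemmas 4.2, 4.3]{Katz-2015}, they give
\begin{equation}\label{mom}
M_1=A+B+P<q,\qquad \sum_{c\neq1}M_c^2=P\sum_{c\neq1}M_c=P(q-M_1).
\end{equation}
By the first moment, $\gcd(A,B)$ divides $q$, and so equals $p^V$.
Summing $(\Wfd(a)-A)(\Wfd(a)-B)=0$ over the $a$ with $\Wfd(a)\neq0$, we find that
\begin{equation}\label{support}
|\{a:\Wfd(a)\neq0\}|=(q-A-B)/P.
\end{equation}

\begin{lemma}\label{smalld}
If $d\leq p^V$, then $A=-B=p^V$, $M_1=p^{2V-n}$, and $\sum_cM_c^2=qM_1$.
In particular, $V>n/2$.
\end{lemma}
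\begin{proof}
Since $\Delta$ is not constant, each $M_c$ is at most $d$.
By \eqref{mom}, $P$ is a weighted mean of the $M_c$.
So $M_1$ and $P$ lie in $(0,p^V]$, while $p^V$ divides their difference $A+B$.
Hence $A+B=0$ and $M_1=P$, and the rest follows from \eqref{mom}.
\end{proof}

\begin{lemma}\label{ab}
If $p=2$ and $M_1=2$, then $d$ is almost bent.
\end{lemma}
\begin{proof}
Write $A=2^V\alpha$, $B=-2^V\beta$, and $h=2^{n-V}$; the second moment gives $A<q$, so $h\geq2$.
By \eqref{mom}, $2=2^V(\alpha-\beta)+2^{2V-n}\alpha\beta$.
Since $V>n/2$, this forces $2V-n=1$ and $\alpha\beta-1=h(\beta-\alpha)$.
Thus $\alpha$ and $\beta$ are odd, and $\beta\geq\alpha$.
The integer \eqref{support} is $h(h+\beta-\alpha)/(\alpha\beta)$, so $\alpha\beta\leq h+\beta-\alpha$, that is, $(h-1)(\beta-\alpha-1)\leq0$.
By parity $\alpha=\beta$, and so both are $1$.
\end{proof}

\section{Divisibility: General Remarks}\label{general}

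Let $\omega$ be the Teichm\"uller character of $F$.
Expansion in Gauss sums and Stickelberger's theorem (see \cite[\S4]{AKL} and \cite[Proposition 4.3]{KL}) give
\begin{equation}\label{mellin}
\Wfd(a)=\sum_{z\in\Z/(q-1)\Z}T(z)\,\omega(a)^z\qquad(a\in\Fu),
\end{equation}
where $v_p(T(0))=n$ and
\[
v_p(T(-dx))=\frac{w(x)+w(-dx)}{p-1}\qquad(x\neq0).
\]
The least of these valuations is $V$.

Write $d=\sum_{i\in\Zn}d_ip^i$ in base $p$.
A {\it pattern} consists of nonnegative integers $x_i$ and $c_i$, for $i\in\Zn$, such that the {\it loads} $\ell_i=\sum_jd_jx_{i-j}$ satisfy
\begin{equation}\label{pattern}
\ell_i+c_{i-1}\leq p-1+pc_i.
\end{equation}
We say that position $i$ gives $c_i$ carries to position $i+1$.
The {\it gain} of the pattern is
\[
\gamma=\frac{w(d)-1}{p-1}\sum_ix_i-\sum_ic_i.
\]
The coefficient of $\sum x_i$ will be $1$ for odd $p$, and $2$ for $p=2$.

\begin{lemma}\label{gain}
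If there is a pattern of gain $\gamma>0$, then $V\leq n-\gamma$.
\end{lemma}
\begin{proof}
Let $z_i\geq0$ be the slack in \eqref{pattern}, and put $x=\sum x_ip^i$ and $z=\sum z_ip^i$.
Then $dx+z\equiv0\pmod{q-1}$, and $\sum x_i+\sum z_i=(p-1)(n-\gamma)$.
Carrying only lowers a digit sum, so $w(x)\leq\sum x_i$ and $w(z)\leq\sum z_i$.
For the same reason, $0<\sum x_i<(p-1)n$ shows that $x\not\equiv0$.
\end{proof}

We may assume that $d_0\neq0$.
The {\it support} $\{i:d_i\neq0\}$ then generates a subgroup $\Gamma$ of $\Zn$, whose order and index we call $L$ and $g$.
The loads on a coset of $\Gamma$ depend only on the $x_i$ in that coset, and the carries pass to the next coset.
Given a generator $r$ of $\Gamma$ and a base point $i$, we record these values as the cyclic {\it word} $x_i\,x_{i+r}\cdots x_{i+(L-1)r}$.
When $g=1$, we let $s$ be the inverse of $r$ modulo $n$.
Then a carry given by position $j$ of the word is received by position $j+s$.

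Unless we say otherwise, a position of load $\ell$ gives $\lfloor\ell/p\rfloor$ carries, and the gain of a word is computed with these.
A {\it hole} is a position whose load is not $-1$ modulo $p$; it can receive one carry without giving any more.
A star on a string means that it is repeated as often as needed (possibly never) to fill the word.

\begin{lemma}\label{chain}
Suppose that a word of gain $\gamma_1$ gives one carry, a word of gain $\gamma_0$ gives none, and each has a hole.
Then there is a pattern of gain $(g-1)\gamma_1+\gamma_0$.
\end{lemma}
\begin{proof}
Put the first word on $g-1$ consecutive cosets and the second word on the last.
Choose the base points in turn so that each carry lands in a hole.
\end{proof}

\section{Odd Characteristic}\label{odd}

Here we prove Proposition \ref{oddprop}, under its hypotheses.

\begin{step}[Three or More Digits]
A $k$-uniform hypergraph with $n$ vertices and $m$ edges has a set of vertices meeting all edges, of size at most $(n+m)/4$ if $k=3$ \cite{Tuza,CM}, and at most $(5n+4m)/21$ if $k=4$ \cite{TY}.
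Take distinct $e_1,\ldots,e_k$ in the support of $d$, and apply this to the edges $\{i-e_1,\ldots,i-e_k\}$ for $i\in\Zn$.
Let $x_i=0$ on the resulting set and $x_i=1$ elsewhere.
All loads are at most $p-1$, so no carries are needed.
Lemma \ref{gain} gives $V\leq n/2$ for $k=3$ and $V\leq3n/7$ for $k=4$.
With Theorem \ref{katz}, this proves (i).
\end{step}

\begin{step}[Two Digits Force $V>n/2$]
From now on $d=u+vp^r$ as in (ii).
Suppose that $V=n/2$, so that $n$ is even and $p\geq5$.
If $r\neq n/2$, then $d$ is equivalent to an exponent less than $p^{n/2}$, contrary to Lemma \ref{smalld}.

If $r=n/2$, then $d\equiv p\pmod{\sqrt q-1}$, so $d$ is of Niho type (compare \cite{HLR}).
View $F$ as a plane over its subfield of order $\sqrt q$.
On each of the $\sqrt q+1$ lines through $0$, the function $\psi(x^d-ax)$ is an additive character, whence $\Wfd(a)\geq-\sqrt q$.
Thus $B=-\sqrt q$, and $A=(p^k-1)\sqrt q$ for some $k\geq1$.
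By \eqref{support}, $p^k-1$ divides $q-(p^k-2)\sqrt q$, which is $2$ modulo $p-1$.
This is impossible for $p\geq5$.

So $V>n/2$, and no pattern has gain $n/2$ or more.
\end{step}

\begin{step}[Reduction to $g=1$]
The string $10$ has loads $u,v$ and gain $1$, so $L$ must be odd.
The string $120$ has loads $u,\ p+u,\ 2v$, gives one carry, and has gain $2$.
Thus the words $120(10)^*$ and $0(10)^*$ have gains $(L+1)/2$ and $(L-1)/2$.
Unless $p=L=3$, both have holes.
Then Lemma \ref{chain} gives gain $(n+g-2)/2$, and so $g=1$.

Suppose that $p=L=3$ and $g>1$.
Using $120$ on one coset and $010$ on the others, we get gain $g+1$, so $V\leq2g-1$.
On the other hand, $\Delta(x)-1=(x+1)(x-x^{3^r})$, so $M_1=3^g$.
Up to a power of $3$, our exponent is $3^g+2$ or $2\cdot3^g+1$, and these are less than $3^V$.
Lemma \ref{smalld} now gives $V=2g$, a contradiction.
Hence $g=1$ and $n$ is odd.
\end{step}

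\begin{step}[The Value of $s$]
Take $0<s<n$, and number the positions of each word starting from $-1$.
In $120(10)^*$, the carry goes from position $0$ to position $s$.
The load there is $2v$ if $s=1$, is $v$ if $s>1$ is odd, and is $u$ if $s$ is even.
This position cannot be a hole, since the gain is $(n+1)/2$.
So either $s=1$ and $v=(p-1)/2$, or $s$ is even and $v=1$.

In the latter case, each $s$ not allowed by (ii) appears on Table \ref{oddwords}.
Each word there gives a pattern of gain $(n+1)/2$, with the carries shown.
Indeed, in the first row the loads at $-1,\ldots,3$ are $p-1$, $2p-1$, $3p-1$, $3$, $0$.
In the third row, position $n-3$ has load $2p-2$, and both receives and gives one carry.
Every other receiving position in the last two rows has load $1$, or possibly load $2$ when $s=4$, in which case $p\geq5$.
This completes the proof of Proposition \ref{oddprop}.
\end{step}

\begin{table}[ht]\caption{Words for $v=1$ and $s$ Even}\label{oddwords}
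\begin{center}\small
\begin{tabular}{c|c|c}
Case & Word & Nonzero Carries\\ \hline\hline
$s=2$, \ $p\geq5$, \ $n\geq5$ & $12300(10)^*$ & one at $0$, two at $1$\\
$4\leq s\leq n-5$, \ $(p,s)\neq(3,4)$ & $120120(10)^{(s-4)/2}0(10)^*$ & one at $0$, one at $3$\\
$4\leq s=n-3$, \ $(p,s)\neq(3,4)$ & $120(10)^*20$ & one at $0$, one at $n-3$
\end{tabular}
\end{center}
\end{table}

\section{Characteristic Two}\label{two}
\setcounter{step}{0}

We turn to Proposition \ref{twoprop}, and assume its hypotheses.
By Theorem \ref{katz} and Lemma \ref{gain}, no pattern has gain $n/2$ or more.
Since $d\equiv3\pmod{2^g-1}$ and $d$ is coprime to $q-1$, the index $g$ is odd.
All our words will be binary.

\begin{step}[The Shapes]
Consider the graph on $\Gamma\cong\Z/L\Z$ in which two distinct elements are adjacent if their translates of the support of $d$ meet.
An independent set of size at least $L/4$, used on each coset, would give gain at least $n/2$ without carries.
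So the graph is not $4$-colorable.

Apart from repeated edges, it is a $6$-regular triangulation of the torus.
If $\delta$ is one of the three differences of the support and $e=\gcd(\delta,L)$, then it is a grid $T(e,L/e,t)$ in the notation of \cite{Sank}.
The $4$-colorable grids were classified by Collins and Hutchinson \cite{CH}, Yeh and Zhu \cite{YZ}, and Sankarnarayanan \cite{Sank}.
We need two parts of the final theorem of \cite{Sank}.
First, $T(e,f,t)$ is $4$-colorable if $e\geq5$ and $f\geq6$.
Second, for $1\leq t\leq(L-1)/2$, the circulant graph on $\Z/L\Z$ with differences $\pm1,\pm t,\pm(t+1)$ is $4$-colorable, except when
\begin{itemize}
\item $L\geq5$, $4\nmid L$, and either $t=2$ or $L\in\{2t+2,2t+3,3t+1,3t+2\}$; or
\item $(t,L)$ is one of $(3,13)$, $(3,17)$, $(4,17)$, $(6,17)$, $(3,18)$, $(7,19)$, $(3,25)$, $(6,25)$, $(7,25)$, $(9,25)$, $(10,25)$, $(7,26)$, $(10,26)$, $(6,33)$, $(14,33)$, $(10,37)$.
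\end{itemize}
Any two of our three differences generate $\Gamma$, so the three values of $e$ are pairwise coprime.
If all exceeded $1$, the largest would have $e\geq5$ and $L/e\geq6$.
Hence some difference is a unit, and we can take the support to be $\{0,1,t+1\}$ with $(t,L)$ as listed.

We are free to translate the support and to change the generator $r$.
Multiplication by a unit of absolute value at most $5$ brings us to one of these shapes:
\begin{enumerate}[(I)]
\item $\{0,1,3\}$, with $L\geq5$, $L\neq6$, and $4\nmid L$;
\item $\{0,1,L/2\}$, with $L\geq6$ and $L\equiv2\pmod4$;
\item a shape on Table \ref{sporadic}.
\end{enumerate}
\end{step}

\begin{table}[ht]\caption{The Sporadic Shapes}\label{sporadic}
\begin{center}\small
\begin{tabular}{c|c|l|c}
$L$ & Support & Positions of the Ones in a Word & Gain\\ \hline\hline
$13$ & $\{0,1,4\}$ & $0,2,7,8$ & $7$\\
$17$ & $\{0,1,4\}$ & $0,2,7,9,15$ & $9$\\ \hline
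$25$ & $\{0,1,4\}$ & $0,-1,-4,5,7,12,14,19$ & $15$\\
$18,19$ & $\{0,2,5\}$ & $0,-2,-5,-1,6,7$ & $11$\\
$25,26$ & $\{0,2,5\}$ & $0,-2,-5,-1,6,7,13,14$ & $15$\\
$33$ & $\{0,2,5\}$ & $0,-2,-5,-1,6,7,13,14,20,21$ & $19$\\
$37$ & $\{0,3,7\}$ & $0,-3,-7,-2,-1,8,9,10,18,19,20$ & $21$
\end{tabular}
\end{center}
\end{table}

\begin{step}[The Sporadic Shapes]\label{deletion}
Suppose that a word of gain $\gamma$ has one load equal to $3$ and all others at most $1$.
Put it on every coset, so that each coset receives one carry.
If the receiving position has positive load, delete a one that contributes to that load.
Each coset still gives just one carry, from the same position.
We obtain a pattern of gain at least $g(\gamma-2)$.

This applies to the last five rows of Table \ref{sporadic}, and eliminates all sporadic shapes but those with $L=13,17,19$.
For these three, the listed words give one carry and have holes.
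Deleting one, one, and two ones, respectively, produces carry-free words of gains $6$, $8$, and $8$.
So Lemma \ref{chain} eliminates $g\geq3$.
The case $g=1$ is covered by the next step.
\end{step}

\begin{step}[Six Small Degrees]\label{small}
Let $n\in\{11,13,17,19,23\}$, so that $(q+1)/3$ is prime, and write $d=1+2^e+2^f$.
Let $\theta$ be a primitive cube root of unity.
With $y$ running through $x$, $x^{2^e}$, $x^{2^f}$, we have
\[
\Delta(x)+1=\prod_y(y+\theta)+\prod_y(y+\theta^2).
\]
The map $x\mapsto\xi=(x+\theta)/(x+\theta^2)$ takes $F\cup\{\infty\}$ onto the group of $(q+1)$th roots of unity, and squaring $x$ changes $\xi$ to $\xi^{-2}$.
So $M_1+1$ is the order of the subgroup where $\xi^{1+(-2)^e+(-2)^f}=1$.
This subgroup contains $\theta$, and is proper by \eqref{mom}.
Thus $M_1=2$, and $d$ is almost bent by Lemma \ref{ab}.

Next let $n=15$, with shape (I) and $g=1$.
The word $1011000\,1000\,1000$ has gain $9$, so Step \ref{deletion} gives $V\leq8$, and hence $V=8$.
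For each $r\in\{\pm1,\pm2,\pm4,\pm7\}$, the support $\{0,r,3r\}$ lies in eight consecutive positions.
So we may take $d<2^8$, and $d$ is almost bent by Lemma \ref{smalld}.

For odd $n\leq33$, every almost bent exponent is equivalent to a Gold, Kasami, Welch, or Niho exponent \cite{LL}.
In our six degrees, the only ones of weight three among these and their inverses are $13$ and $2^{(n-1)/2}+3$, up to powers of $2$.
(This is a short finite check; see also \cite{KS,Kolsch} for the inverses.)
Both are on Table \ref{known}.
\end{step}

\begin{step}[Shape (II)]
Here $n=2m$ with $m$ odd, and $d=1+2^m+2^e$ with $\gcd(e,m)=g$.
Call a pair of positions $\{j,j+m\}$ a {\it column}, and index the columns by $\Z/m\Z$.
A one in column $j$ puts a unit of load on both positions of column $j$.
It puts a third unit in column $j+e$, on whichever position we like, according to where we place the one.

Let $Z$ be a nonempty set of columns disjoint from $Z+e$, and place a single one in each column outside $Z$.
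Call the $m-2|Z|$ columns outside $Z\cup(Z+e)$ {\it crowded}.
A crowded column has loads $1$ and $2$, and gives one carry.
A column in $Z$ has loads $0$ and $1$, and one in $Z+e$ has loads $1$ and $1$.
Suppose that
\begin{equation}\label{crowded}
j+1\notin Z+e\quad\text{for every crowded column $j$.}
\end{equation}
Going through the columns in order, starting just after one in $Z$, we can then place the third units so that each carry lands on a load $0$ or $2$.
The gain is $2(m-|Z|)-(m-2|Z|)=n/2$.
So no such $Z$ satisfies \eqref{crowded}.

Suppose that $g>1$, and put $\mu=m/g$.
For $i\in\Z/g\Z$, choose a column $j_i\equiv i\pmod g$, and let $Z$ consist of all $j_i+e,j_i+3e,\ldots,j_i+(\mu-2)e$.
The crowded columns are the $j_i$, and \eqref{crowded} holds if $j_i+1=j_{i+1}+o_ie$ with $o_i\in\{0,1,3,\ldots,\mu-2\}$.
Such $j_i$ exist when $e\sum o_i\equiv g\pmod m$.
This can be arranged, because every residue modulo $\mu$ is a sum of two permitted values.
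Hence $g=1$.

Now let $se\equiv1\pmod m$ with $0<s<m$, and give the column $je$ the new label $j$.
Then \eqref{crowded} says that for each $j\in Z$, one of $j-s$ and $j-s+1$ is in $Z$.
If the interval $[(s-1)/m,s/m]$ contained a fraction with denominator $k\leq(m-1)/2$, then $Z=\{\lfloor im/k\rfloor:0\leq i<k\}$ would meet all our requirements.
So the interval lies strictly between consecutive Farey fractions of order $(m-1)/2$.
Their denominators $k$ (on the left) and $k'$ satisfy $2(k+k')\geq m+1$ and
\[
\frac1{kk'}\geq\frac1{mk}+\frac1m+\frac1{mk'}.
\]
Therefore $m+1\geq(k+1)(k'+1)\geq2(k+k')\geq m+1$, and equality holds throughout.
So either $k=1$ and $s=2$, or $k'=1$ and $s=m-1$.
These give the two exponents of Cusick and Dobbertin on Table \ref{known}.
\end{step}

\begin{step}[Blocks for Shape (I)]
The {\it excess} of a string is its gain minus half its length.
To reach a contradiction, we need a pattern of nonnegative total excess.
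We build words from the blocks on Table \ref{blocks}, whose loads are unaffected by concatenation.

\begin{table}[ht]\caption{The Blocks}\label{blocks}
\begin{center}
\begin{tabular}{c|c|c|c}
Block & Digits & Loads & Excess\\ \hline\hline
$\bO$ & $0$ & $0$ & $-1/2$\\
$\bS$ & $1000$ & $1101$ & $0$\\
$\bG$ & $11000$ & $12111$ & $1/2$\\
$\bH$ & $1011000$ & $1113111$ & $3/2$
\end{tabular}
\end{center}
\end{table}

Suppose that $g\geq3$.
If $L\equiv1\pmod4$, apply Lemma \ref{chain} to $\bG\bS^*$ and $\bO\bS^*$.
If $L\equiv3\pmod4$ and $L>7$, apply it to $\bH\bS^*$ and $\bO\bO\bO\bS^*$.
If $L\equiv2\pmod4$, use $\bG\bG\bS^*$ on the first $g-1$ cosets and $\bO\bS\bO\bS^*$ on the last.
The two carries from a coset are five places apart, and both words have holes five places apart, so the excess is $g-2$.

If $L=7$, begin with the three cosets $\bH$, $\bH$, $\bO\bO\bO\bS$.
Let the first carry land next to the center of the second $\bH$, which then gives two adjacent carries to the blocks $\bO$.
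These three cosets have excess $1/2$.
Fill the rest with pairs $\bH$, $\bO\bO\bO\bS$, each of excess $0$.
So in all cases $g=1$.
\end{step}

\begin{step}[Shape (I) with $|s|\geq4$]
For $n=5$ our exponent is $7$ or $13$, and for $n=7$ it is $11$ or $13$, up to powers of $2$.
All of these are on Table \ref{known}.
By Step \ref{small}, we may now assume that $n\geq9$, that $n\neq13$, and that $n\geq27$ if $n\equiv3\pmod4$.
In this step we exclude $4\leq s\leq n-4$.

If $n\equiv1$ or $2\pmod4$, put $\bH$ on positions $-3,\ldots,3$.
Fill the rest with copies of $\bS$ and with two or three copies of $\bO$, respectively.
The excess is nonnegative, and we need only make position $s$ a hole.
Write $s-4=4i+\rho$ with $0\leq\rho\leq3$.
It suffices to follow $\bH$ with $\bS^i\bO\bO$ if $\rho\leq1$, with $\bS^{i+1}$ if $\rho=2$, and with $\bS^i\bO\bS$ if $\rho=3$.
These strings fit; recall that $s$ is odd when $n$ is even.

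If $n\equiv3\pmod4$ and $9\leq s\leq n-9$, write $s-9=4i+\rho$.
Starting at position $-3$, use the word $\bH\bG\bS^iX\bS^*$, where $X$ is
\[
\bO\bS\bO\bO,\qquad\bO\bO\bS\bO,\qquad\bS\bO\bS\bO\bO,\qquad\bO\bS\bO\bS\bO
\]
for $\rho=0,1,2,3$, respectively.
The carries from $0$ and $5$ land in holes of $X$, and the excess is $1/2$.

If $n\equiv3\pmod4$ and $s\equiv4,5,6,7,8,-4,-5,-6,-7,-8\pmod n$, take the respective string
\[
\bH\bO,\ \bH\bO\bO,\ \bH\bS,\ \bH\bO\bS,\ \bH\bS\bO,\ \bO\bH,\ \bS\bH,\ \bS\bO\bH,\ \bS\bO\bO\bH,\ \bO\bS\bH.
\]
It has length at most $13$, and receives its own carry in a hole.
Use it twice, and finish with copies of $\bS$ and at most three copies of $\bO$.
The total number of blocks $\bO$ is at most $7$ and is congruent to $n-14\equiv1$ modulo $4$.
So it is at most $5$, and the excess is positive.
\end{step}

\begin{step}[Shape (I) with $|s|\leq3$]
If $s\equiv-3$, the string $\bS\bG$ receives its own carry in a hole.
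We use $\bS\bG\bS^*$, $\bS\bG\bO\bS^*$, or $\bS\bG\bS\bG\bO\bS^*$, according as $n\equiv1$, $2$, or $3\pmod4$.

If $s=3$, we append $\bS^*$ to one of the following strings, whose positions are numbered from $0$.
\[
\begin{array}{l|c|l|c}
\text{Digits}&\text{Length}&\text{Carries Given at}&\text{Gain}\\ \hline
10110001000&11&3,\ 6&6\\
10110010001000&14&3,\ 6,\ 9&7\\
10110010110001000&17&3,\ 6,\ 9\text{ (two)},\ 12&9
\end{array}
\]
This leaves only $n=10$.
There $d$ is equivalent to $25$, and so to the entry $41$ of Table \ref{known}, since $25\cdot41\equiv2\pmod{1023}$.

If $s\equiv-1$ or $2$, then $d$ is equivalent to $13$ or $2^{(n-1)/2}+3$.
If $s=1$ and $n$ is even, we use $101000\,\bS^*$, whose loads begin $111201$ and whose excess is $0$.
There remain $s=1$ and $s\equiv-2$ with $n\geq9$ odd, where $d$ is equivalent to $11$ or $2^{(n+3)/2}+3$.
The next section eliminates these, and so completes the proof of Proposition \ref{twoprop}.
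\end{step}

\section{Two Exceptional Exponents}\label{exceptional}
\setcounter{step}{0}

In this section $p=2$ and $n\geq9$ is odd.
For the two remaining exponents, we look beyond the value of $V$.
The first is handled by the curve method of \cite{JMW}.

\begin{proposition}
$W_{F,11}$ is not three-valued.
\end{proposition}
\begin{proof}
We have $\Delta(x)+1=(x^8+x)(x^2+x+1)$, so $M_1=8$ if $3\mid n$, and $M_1=2$ otherwise.
The polynomial
\[
\frac{\Delta(x)+\Delta(y)}{(x+y)(x+y+1)}
\]
has degree $8$.
It is absolutely irreducible, as it is for every exponent $d>3$ with $d\equiv3\pmod4$ \cite{JMW}.
By the Weil bound for plane curves \cite{AP}, the number of $F$-points on its projective curve is within $42\sqrt q$ of $q+1$.
At most $24$ of them lie at infinity or on the lines $x=y$ and $x=y+1$.
So $\sum_cM_c^2=2q+R$, where
\[
q-23-42\sqrt q\leq R\leq q+1+42\sqrt q.
\]
If the sum were three-valued, Lemma \ref{smalld} would give $R=(M_1-2)q$.
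But $R=6q$ is impossible for $n\geq9$, and $R=0$ is impossible for $n\geq11$.
\end{proof}

\begin{proposition}\label{last}
If $d=2^{(n+3)/2}+3$, then $\Wfd$ is not three-valued.
\end{proposition}

Suppose otherwise.
Put $\nu=(n+1)/2$, $\sigma=2^\nu$, and $k=\lfloor n/4\rfloor\geq2$.
Modulo $q-1$ we have $\sigma^2=2$, $d=2\sigma+3$, and $-1/d=2\sigma-3$.
Let $\lambda(z)=v_2(T(z))$, with $T$ as in \eqref{mellin}.
Thus $\lambda(0)=n\geq\nu+2$, and for $z\neq0$ we have $\lambda(z)=w(z)+w(x)$, where $x=(2\sigma-3)z$.
Theorem \ref{katz} gives $\lambda(z)\geq\nu$, and we call $z$ {\it minimal} if equality holds.
We identify a residue with the set of positions of its binary ones.

\begin{step}[A Criterion]
We claim that it is enough to find a $z$ with these properties:
\begin{itemize}
\item $w(z)=3k+2$ if $n=4k+1$, and $w(z)=3k+3$ if $n=4k+3$;
\item $z$ is a sum of three minimal elements in exactly one way up to order, and those three are distinct.
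\end{itemize}
Since $w(-dx)=n-w(dx)\geq n-3w(x)$, every nonzero $z'$ has $w(z')\leq(3\lambda(z')-n)/2$.
So minimal elements have weight at most $k+1$.
Those with $\lambda=\nu+1$ have weight at most $k+2$ or $k+3$ in the respective cases.

Now look at the coefficient of $\omega^z$ in the identity
\[
\Wfd^3=(A+B)\Wfd^2-AB\,\Wfd.
\]
On the left it is the sum of $T(z_1)T(z_2)T(z_3)$ over $z_1+z_2+z_3=z$.
A triple of distinct elements occurs six times.
So the special triple contributes a term of valuation $3\nu+1$, and any other distinct triple contributes one of valuation at least $3\nu+2$.
If $z_1=z_2$, then $w(z)\leq w(z_1)+w(z_3)$, which by our weight bounds rules out having both $\lambda(z_1)=\nu$ and $\lambda(z_3)\leq\nu+1$.
These terms also have valuation at least $3\nu+2$, and so the left side has valuation exactly $3\nu+1$.

On the right, $\lambda(z)>w(z)\geq\nu+1$.
Also $w(z)>2k+2$, so $z$ is not a sum of two minimal elements.
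Pairing $(z_1,z_2)$ with $(z_2,z_1)$, we see that the coefficient in $\Wfd^2$ has valuation at least $2\nu+2$.
As $2^\nu$ divides $A$ and $B$, the right side has valuation at least $3\nu+2$.
This contradiction proves the claim.
\end{step}

\begin{step}[Minimal Elements of Weight $k+1$]
Let $z'=-dx$ be such an element.
Write the binary digits of $x$ as a word for shape (I) with $s=-2$.
Up to rotation, position $-2i$ of the word is binary position $i$.
The carries of the cyclic multiplication of $x$ by $d$ make this word a pattern, and the slacks in \eqref{pattern} are the digits of $z'$ (see \cite[Lemma 4.4]{KL}).
The number of carries is $3w(x)+w(z')-n$.

If $n=4k+1$, then $w(x)=k$ and there are no carries.
So the word is $\bS^k\bO$, and $z'$ is a rotation of
\[
E=\{0,1,3,5,\ldots,2k-1\}=(\sigma+1)/3.
\]
Conversely, this word shows that $E$ is minimal.

If $n=4k+3$, then $w(x)=k+1$ and there is one carry, given at some $j$.
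Position $j-2$ has load $0$, so the word vanishes at $j-2$, $j-3$, and $j-5$.
It must then have ones at $j-1$ and $j$.
All other gaps between ones are at least $4$, as no other load exceeds $1$.
So the word consists of one $\bO\bG$, one further $\bO$, and $k-1$ copies of $\bS$.
The slack is $1$ at the further $\bO$ and at the third place of $\bO\bG$ and of each $\bS$.
Hence $z'$ is an {\it arc}: a set of $k+1$ binary positions running from some $b$ to $b+2k$, whose successive differences are either all $2$, or consist of an initial $1$, a single $3$, and otherwise $2$.
Arcs of the first kind are minimal, since they come from the word $\bS^{k-1}\bO\bG\bO$.
\end{step}

\begin{step}[The Case $n=4k+1$]
Let $z$ be the complement of $\{2k+2,2k+4,\ldots,4k-2\}$.
Up to a power of $2$, we have $z=(8-\sigma)/3$, and so $z/E=(8-\sigma)(\sigma-1)=9\sigma-10$.
This has weight $2k>3$, so $z$ is not a sum of three rotations of $E$.
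Thus three minimal elements with sum $z$ have weights $k+1$, $k+1$, $k$, and they partition $z$.

The only rotations of $E$ disjoint from $E$ are those by $\pm2k$.
So the first two parts are the rotations by $\tau$ and $\tau+2k$ for some $\tau$.
The complement of their union is
\[
\tau+\bigl(\{2,4,\ldots,2k-2\}\cup\{2k+2,2k+4,\ldots,4k\}\bigr),
\]
which contains the complement of $z$ exactly when $\tau\in\{0,-2,2k\}$.
We list the resulting third part $z_3$ and the residue $x=(2\sigma-3)z_3$, both up to powers of $2$.
\[
\begin{array}{c|c|c|l|c}
\tau&z_3&x&x\text{ in Binary}&w(x)\\ \hline
0&(\sigma-5)/3&(19\sigma-26)/3&1100(10)^{k-2}0010&k+1\\
-2&(13\sigma-8)/3&(38\sigma-55)/3&1100(10)^{k-2}00011&k+2\\
2k&(\sigma-2)/3&(5\sigma-7)/3&1(10)^{k-1}011&k+2
\end{array}
\]
Only the first $z_3$ is minimal, so $z$ meets the criterion.
\end{step}

\begin{step}[The Case $n=4k+3$]
Let
\[
z=\{0,2,\ldots,2k\}\cup\{2k+2,2k+4,\ldots,4k+2\}\cup\{2k-1,2k+1,\ldots,4k-1\}.
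\]
Three minimal elements with sum $z$ must be arcs that partition $z$.
We show that the displayed partition is the only one.
Note that $1,-2\notin z$, and consider the arc that contains $0$.

If it starts at $0$, it is $\{0,2,\ldots,2k\}$.
Then $2k-1$ has no available predecessor and cannot be followed by $2k$.
So its arc is $\{2k-1,2k+1,\ldots,4k-1\}$, and we have the displayed partition.

If $0$ is preceded by $-1$, the arc is $\{-1,0,2,\ldots,2k-4,2k-1\}$.
Then $2k-2$ must start the arc $\{2k-2,2k,\ldots,4k-2\}$.
The remaining set $\{2k+1,2k+3,\ldots,4k-1,4k\}$ is not an arc.

If $0$ is preceded by $-3=4k$, the arc starts at an odd $b$ with $2k+3\leq b\leq4k-1$.
The only possible neighbors of $-1$ in its own arc are then $-4$ and $2$, both at distance $3$.
An arc neither begins with a difference $3$ nor contains two of them.
So this arc ends at $-1$, and is $\{2k+2,2k+3,2k+5,\ldots,4k-1,4k+2\}$.
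It contains $b$, which is already used.

So $z$ meets the criterion, and Proposition \ref{last} is proved.
\end{step}

\end{document}
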